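\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\oM}{\overline{M}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\UTR}{\mathrm{UTR}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\case}[1]{\medskip\noindent\framebox{#1.}\ }

\begin{document}
\title{Traces of powers of random matrices over local fields:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
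\maketitle

\begin{abstract}
Let $M$ be a Haar random element of $GL_n$, $SL_n$, $Sp_n$, $SO_n$ or $U_n$ over the ring of integers of an unramified extension of $\mathbb{Q}_p$, with $p$ odd. Pirani showed that the traces of the first $d$ powers of $M$ equidistribute, subject to the congruences they always satisfy. His bound on the total variation distance is explicit and tends to zero for $d<cn$.

We give a short proof of this theorem for all five groups, with somewhat smaller error terms. The passage to the residue field takes one application of Hensel's lemma and a count of invariant subspaces. The estimate over the residue field is proved too, by averaging over maximal tori. No classification of conjugacy classes is used.
\end{abstract}

\tableofcontents

\section{Introduction}

The traces of the first few powers of a large Haar random complex unitary matrix are nearly independent Gaussians. This theorem of Diaconis and Shahshahani \cite{DS94} holds with a super-exponentially small error, as shown by Johansson \cite{Joh97}.

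Gorodetsky and Rodgers \cite{GR21} found its counterpart for the finite classical groups. There the traces $\tr(M^i)$, with $i$ prime to the characteristic, are nearly independent and uniform, and the error is exponentially small in $n^2$. Gorodetsky and Kovaleva \cite{GK23} treated a single, very high power.

Pirani \cite{Pir24} carried these results over to compact $p$-adic groups. The purpose of this paper is to give a simpler proof of his main result, \cite[Theorems 1.3--1.7]{Pir24}.

Fix an odd prime $p$ and a finite unramified extension of $\mathbb{Q}_p$, with ring of integers $\Ol$ and residue field $\F_q$. Let $\mathcal{R}$ be the ring of integers of its unramified quadratic extension. Throughout, $G$ is one of $GL_n$, $SL_n$, $Sp_n$, $SO_n$, $U_n$. The subscript is always the size of the matrices, so $n$ is even for $Sp_n$. The entries of matrices in $G(\Ol)$ lie in a ring $A$, which is $\mathcal{R}$ for $U_n$ and $\Ol$ otherwise. Let $\sigma$ be the automorphism of $A$ with $\sigma(a)\equiv a^p \pmod p$.

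\begin{definition}[following \cite{Pir24}]
Let $d\ge1$. For $GL_n$ and $SL_n$, fix $d_1,d_2\ge0$ with $d_1+d_2=d$, and put $I=\{-d_1,\ldots,d_2\}\setminus\{0\}$. For the other groups put $I=\{1,\ldots,d\}$. The \emph{trace datum} of $M\in G(\Ol)$ is
$$
\TR(M)=\left(\tr(M^i)-1_{p\mid i}\,\sigma(\tr(M^{i/p}))\right)_{i\in I}.
$$
The \emph{uniform trace datum} $\UTR$ is a Haar random element of $\prod_{i\in I}iA$.
\end{definition}

Write $d_{TV}(X,Y)=\sup_B|\Pr[X\in B]-\Pr[Y\in B]|$, where $B$ runs over Borel sets. In the following theorems $M$ is Haar random in $G(\Ol)$, and the implied constants depend only on $q$.

\begin{theorem}\label{thm_gl}
Let $G=GL_n$ or $SL_n$, and $d<n$. Then
$$
d_{TV}(\TR(M),\UTR)=O\left(q^{\frac d2-\frac{n^2}{2d}}\left(1+\frac1{q-1}\right)^n\binom{n+d-1}{n}\right).
$$
\end{theorem}

\begin{theorem}\label{thm_sp}
Let $G=Sp_n$ or $SO_n$, $d<n/2$ and $r=\lfloor n/2\rfloor$. Then
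$$
d_{TV}(\TR(M),\UTR)=O\left(q^{\frac{5d}8-\frac{(n-1)^2}{8d}}\left(1+\frac1{q^2-1}\right)^r\binom{r+2d-1}{r}\right).
$$
\end{theorem}

\begin{theorem}\label{thm_u}
Let $G=U_n$ and $d<n/2$. Then
$$
d_{TV}(\TR(M),\UTR)=O\left(q^{d+\frac n2-\frac{n^2}{4d}}\binom{n+2d-1}{n}\right).
$$
\end{theorem}

Each bound is $O(q^{3n-n^2/(8d)})$, so the distance tends to zero uniformly for $d\le n/25$. Taking $d$ fixed gives the $p$-adic Diaconis--Shahshahani theorem \cite[Theorem 1.9]{Pir24}.

\begin{rem}\label{rem_compare}
These theorems imply the bounds of \cite{Pir24}, and hence the ranges of $d$ obtained there.
\begin{enumerate}
\item For $GL_n$ and $SL_n$, Pirani's bound is $q^{d-\frac{n^2}{2d}}(1+\frac1{q-1})^n\binom{n+d}{n}$ plus a positive term. This exceeds ours.
\item For $Sp_n$ and $SO_n$ it is, in our indexing, $q^{d+\frac n4-\frac{n^2}{8d}}(1+\frac1{q^2-1})^{n/2}\binom{n/2+2d-1}{n/2}$ plus a positive term. This exceeds ours because $\frac{(n-1)^2}{8d}\ge\frac{n^2}{8d}-\frac n4$.
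\item For $U_n$ it is $q^{2d+\frac n2-\frac{n^2}{4d}}(1+\frac1{q-1})^n\binom{n+2d-3}{n}$. For $d\ge2$ our binomial coefficient is at most $(n+1)^2$ times this one, and $(n+1)^2=O((1+\frac1{q-1})^n)$. For $d=1$ the printed binomial coefficient is $0$, which cannot be intended (Remark \ref{rem_d1}). We obtain the bound with that coefficient read as $1$.
\end{enumerate}
\end{rem}

We keep Pirani's overall plan: prove equidistribution modulo $p$, and lift it whenever the reduction $\oM$ has a minimal polynomial of large degree. Each of the three steps is done differently.
\begin{enumerate}
\item \emph{Lifting.} In \cite{Pir24} the whole image of the derivative of the characteristic polynomial is computed, group by group, on explicit representatives of conjugacy classes. We need only the surjectivity of its projection to $d$ coordinates. By duality, a failure of surjectivity is itself a polynomial equation of low degree for $\oM$.
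\item \emph{The minimal polynomial.} In \cite{Pir24} this step uses Fulman's formulas for the sizes of conjugacy classes, and a count of polynomials with small radical. We observe that a matrix with a small minimal polynomial has very many invariant subspaces, while by Burnside's lemma an average matrix has few.
\item \emph{The residue field.} Here \cite{Pir24} relies on \cite{GR21}, whose proofs start from formulas for the probability of each characteristic polynomial in each group. We replace a random matrix by a random element of a random maximal torus. Negative powers and special orthogonal groups are then covered directly.
\end{enumerate}
In the third step we borrow three devices from \cite{GR21}: Hayes characters, the substitution $y=z+1/z$, and the $q$-series estimate behind Lemma \ref{lem_cycle}. Lemmas \ref{lem_dwork}, \ref{lem_tori} and \ref{lem_hensel} are classical, and we include their proofs. Apart from textbook structure theory, we quote only Weil's Riemann hypothesis, Steinberg's counts of unipotent elements and of tori, and Witt's extension theorem. No equidistribution result is assumed in the proofs of Theorems \ref{thm_gl}--\ref{thm_u}.

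Section \ref{sec_background} collects background and Section \ref{sec_prelim} proves three short lemmas. Sections \ref{sec_lift} and \ref{sec_min} carry out the first two steps for all the groups together. The third step, and the proofs of the theorems, are in Section \ref{sec_gl} for $GL_n$ and $SL_n$, Section \ref{sec_sp} for $Sp_n$ and $SO_n$, and Section \ref{sec_u} for $U_n$.

\section{Preliminary background}\label{sec_background}

Let $k=A/pA$, which is $\F_{q^2}$ for $U_n$ and $\F_q$ otherwise. A bar over a matrix denotes reduction modulo $p$, and $\min(\oM)$ is the minimal polynomial. We put
$$
D=d\quad\text{for } GL_n,\ SL_n,\qquad\qquad D=2d\quad\text{for } Sp_n,\ SO_n,\ U_n.
$$
For a ring $R$, let $\Lambda_l(R)$ be the multiplicative group of elements of $R[t]/(t^{l+1})$ with constant term $1$.

\subsection{$p$-adic matrix groups}\label{sec_groups}

For $Sp_n$, $SO_n$ and $U_n$, let $X\mapsto X^*$ be the adjoint with respect to the standard alternating, symmetric or Hermitian form on $A^n$. The group $G(\Ol)$ is defined by $MM^*=1$, together with $\det M=1$ for $SO_n$. Its Lie algebra is the $\Ol$-module $\g=\{X\in M_n(A):X^*=-X\}$. For $GL_n$ we have $\g=M_n(\Ol)$, and for $SL_n$ it is the submodule of traceless matrices.

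The groups are smooth over $\Ol$, so $G(\Ol)\to G(\F_q)$ is onto. Hence $\oM$ is uniform in $G(\F_q)$ when $M$ is Haar random. Let $K$ be the kernel of this map.

As $p$ is odd, $\exp$ and $\log$ are mutually inverse isometries between $pM_n(A)$ and $1+pM_n(A)$. They commute with $*$, and $\det e^Y=e^{\tr Y}$, so they identify $p\g$ with $K$. They also identify the Haar measures, since each gives equal mass to balls of equal radius. Thus, for $M_0\in G(\Ol)$,
\begin{equation}\label{eq_fibre}
\text{given $\oM=\oM_0$, the matrix $M$ is distributed as $M_0e^{pX}$, with $X$ Haar random in $\g$.}
\end{equation}

\subsection{Hayes characters}

For monic $f\in\F_q[x]$ put $f^{\rev}(t)=t^{\deg f}f(1/t)$. A \emph{Hayes character} of modulus $(l,H)$ is a function $\theta(f)=\chi(f^{\rev})\rho(f)$, where $\chi$ is a character of $\Lambda_l(\F_q)$ and $\rho$ is a Dirichlet character modulo $H\in\F_q[x]$. It is nontrivial if $\chi$ or $\rho$ is. For $y\in\F_{q^m}$ put $f_y(x)=\prod_{j=0}^{m-1}(x-y^{q^j})\in\F_q[x]$.

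\begin{theorem}[Weil; see {\cite[Chapter 5]{EH91}} or {\cite[\S2.1]{GR21}}]\label{thm_weil}
Let $\theta$ be a nontrivial Hayes character of modulus $(l,H)$. There are $l+\deg H-1$ complex numbers $\gamma_j$, possibly zero, such that $|\gamma_j|\le\sqrt q$ and $\sum_{f\text{ monic}}\theta(f)u^{\deg f}=\prod_j(1-\gamma_ju)$. Equivalently,
$$
\sum_{y\in\F_{q^m}}\theta(f_y)=-\sum_j\gamma_j^m\qquad(m\ge1).
$$
\end{theorem}

\subsection{Maximal tori}\label{sec_tori}

Let $\bG$ be a connected reductive group over $\F_q$, with Frobenius map $F$. Fix an $F$-stable maximal torus $\bT$, with Weyl group $W$. For $w\in W$ put
$$
T_w=\{z\in\bT:w(F(z))=z\}.
$$
We need three standard facts; see \cite[\S\S3.3--3.5 and Theorem 6.6.1]{Car85} and \cite[Chapters 2, 3]{DM91}.
\begin{enumerate}
\item[(a)] (Steinberg.) The number of unipotent elements of $\bG^F$ equals the number of $F$-stable maximal tori of $\bG$. Both are $q^{\dim\bG-\dim\bT}$.
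\item[(b)] The connected centralizer of a semisimple element $s$ is reductive and contains every unipotent element commuting with $s$. Its maximal tori are the maximal tori of $\bG$ containing $s$.
\item[(c)] The $\bG^F$-classes of $F$-stable maximal tori correspond to the $F$-conjugacy classes $[w]$ of $W$. The class attached to $[w]$ consists of $\frac{|\bG^F|}{|T_w|}\cdot\frac{|[w]|}{|W|}$ tori $\bT'$, and for each of them $\bT'^F$ is conjugate to $T_w$ in $\bG$.
\end{enumerate}

\section{Preliminary results}\label{sec_prelim}

\subsection{From the characteristic polynomial to traces}

For $GL_n$ and $SL_n$ put
$$
\Lambda=\Lambda_{d_1}\times\Lambda_{d_2},\qquad c(M)=\left(\det(1-tM^{-1}),\ \det(1-tM)\right).
$$
For the other groups put $\Lambda=\Lambda_d$ and $c(M)=\det(1-tM)$. We index the nonconstant coefficients of an element of $\Lambda(A)$ by $I$, using negative indices for $\Lambda_{d_1}$. This identifies $\Lambda(A)$ with $A^I$ as a set. Multiplication by a fixed element is an affine map with unipotent linear part, so the Haar measure of $\Lambda(A)$ is that of $A^I$.

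\begin{lem}\label{lem_dwork}
Let $h$ be Haar random in $\Lambda(A)$. Then $d_{TV}(\TR(M),\UTR)\le d_{TV}(c(M),h)$.
\end{lem}

\begin{proof}
For $f\in\Lambda_l(A)$ write $-tf'/f=\sum_{i=1}^ls_i(f)t^i$, so that $s_i(\det(1-tM))=\tr(M^i)$. Consider the continuous homomorphism
$$
\delta:\Lambda_l(A)\to A^l,\qquad \delta_i(f)=s_i(f)-1_{p\mid i}\,\sigma(s_{i/p}(f)).
$$
We claim that its image is $\prod_{i\le l}iA$. This is Dwork's lemma from the theory of Witt vectors.

The group $\Lambda_l(A)$ is generated by the elements $1-at^m$. We have $\delta_i(1-at^m)=0$ if $m\nmid i$, and
$$
\delta_{mj}(1-at^m)=m\left(a^j-1_{p\mid j}\,\sigma(a)^{j/p}\right).
$$
This lies in $mjA$: for $p\nmid j$ that is clear, and for $p\mid j$ it follows by raising $a^p\equiv\sigma(a)\pmod p$ to the power $j/p$. Moreover $\delta(1-at^m)$ begins with $m-1$ zeros followed by $ma$. So any element of $\prod iA$ can be reached one coordinate at a time, and the claim follows.

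Applied to each factor of $\Lambda(A)$, the map $\delta$ therefore sends $h$ to $\UTR$, and it sends $c(M)$ to $\TR(M)$. Applying a map does not increase $d_{TV}$.
\end{proof}

\subsection{Averaging over maximal tori}

The next lemma is a finite analog of Weyl's integration formula. It is well known in Deligne--Lusztig theory; compare \cite[Chapter 12]{DM91} and \cite{Leh92}. Chae and Kim applied that theory to exponential sums of the first trace; see \cite[\S1.4]{GR21}.

\begin{lem}\label{lem_tori}
In the setting of Section \ref{sec_tori}, let $\bG$ be a matrix group and let $\phi(g)$ depend only on the characteristic polynomial of $g$. Then
$$
\E_{g\in\bG^F}\,\phi(g)=\E_{w\in W}\,\E_{z\in T_w}\,\phi(z).
$$
\end{lem}

\begin{proof}
Let $s\in\bG^F$ be semisimple. By (b), and by (a) for the connected centralizer of $s$, the number of $g\in\bG^F$ with semisimple part $s$ equals the number of $F$-stable maximal tori $\bT'$ containing $s$. Hence
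$$
\sum_{g\in\bG^F}\phi(g)=\sum_{\bT'}\sum_{s\in\bT'^F}\phi(s).
$$
Now group the tori into classes using (c).
\end{proof}

\subsection{Averaging over permutations}

Given complex numbers $\xi=(\xi_m)_{m\ge1}$, put $Z_r(\xi)=\E_{w\in S_r}\prod_C\xi_{|C|}$, where $C$ runs over the cycles of $w$.

\begin{lem}\label{lem_cycle}
Let $Q$ be real with $|Q|\ge2$. Put $\kappa=1+\frac1{Q-1}$ if $Q>0$, and $\kappa=1$ if $Q<0$. Suppose that
$$
\xi_m=-\frac{\gamma_1^m+\cdots+\gamma_D^m}{Q^m-1},\qquad |\gamma_j|\le|Q|^{\frac12+e_j},\quad e_j\in\mathbb{R}.
$$
Then
$$
|Z_r(\xi)|\le\kappa^r\binom{r+D-1}{r}\,|Q|^{\frac12\sum_je_j^2-\frac1{2D}\left(r-\sum_je_j\right)^2}.
$$
\end{lem}

\begin{proof}
By the exponential formula for permutations,
\begin{equation}\label{eq_product}
\sum_{r\ge0}Z_r(\xi)u^r=\exp\sum_{m\ge1}\frac{\xi_mu^m}{m}=\prod_{j=1}^DP(\gamma_ju),\qquad P(u)=\exp\left(-\sum_{m\ge1}\frac{u^m}{m(Q^m-1)}\right).
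\end{equation}
Since $P(Qu)=(1-u)P(u)$, the coefficient of $u^b$ in $P$ is $\prod_{i=1}^b(1-Q^i)^{-1}$. We have $\prod_{i=1}^b(1-Q^{-i})\ge\kappa^{-b}$. For $Q>0$ this holds factor by factor, and for $Q<0$ it follows from $(1+|Q|^{-i})(1-|Q|^{-i-1})\ge1$. So the coefficient of $u^b$ in $P(\gamma_ju)$ has absolute value at most
$$
\kappa^b\,|Q|^{b(\frac12+e_j)-\frac{b(b+1)}2}=\kappa^b\,|Q|^{\frac12e_j^2-\frac12(b-e_j)^2}.
$$
There are $\binom{r+D-1}{r}$ ways to write $r=b_1+\cdots+b_D$ with $b_j\ge0$. For each of them, Cauchy--Schwarz gives $\sum_j(b_j-e_j)^2\ge(r-\sum_je_j)^2/D$.
\end{proof}

\section{Lie algebras and the effect of lifting}\label{sec_lift}

\begin{lem}\label{lem_onto}
Let $M_0\in G(\Ol)$ satisfy $\deg\min(\oM_0)>D$. Then the $\Ol$-linear map $\g\to A^I$, $X\mapsto(\tr(M_0^iX))_{i\in I}$, is onto.
\end{lem}

\begin{proof}
Consider the nondegenerate pairing $\langle X,Y\rangle=\mathrm{Tr}_{k/\F_q}\tr(XY)$ on $M_n(k)$. If the map is not onto, then by Nakayama's lemma its image modulo $p$ lies in an $\F_q$-hyperplane of $k^I$. So there are $b_i\in k$, not all zero, such that $B=\sum_{i\in I}b_i\oM_0^{\,i}$ satisfies $\langle B,\overline X\rangle=0$ for all $X\in\g$.

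\case{$G=GL_n,SL_n$} Here $B$ is orthogonal to all traceless matrices, so it is a scalar $b_0$. Then the nonzero polynomial $x^{d_1}(\sum_{i\in I}b_ix^i-b_0)$, of degree at most $d$, annihilates $\oM_0$.

\case{$G=Sp_n,SO_n,U_n$} Here $\g$ contains $Y-Y^*$ for every matrix $Y$, and the pairing is invariant under $*$. So $\langle B-B^*,Y\rangle=\langle B,Y-Y^*\rangle=0$ for all $Y\in M_n(k)$, which gives $B=B^*$. As $M_0^*=M_0^{-1}$, the nonzero polynomial $x^d\sum_{i=1}^d(b_ix^i-b_i^qx^{-i})$, of degree at most $2d$, annihilates $\oM_0$.

\medskip
In both cases $\deg\min(\oM_0)\le D$, a contradiction.
\end{proof}

We use Hensel's lemma in the following form.

\begin{lem}\label{lem_hensel}
Let $\ell:\Ol^a\to\Ol^b$ be linear and onto, and let $\Psi:\Ol^a\to\Ol^b$ be $1$-Lipschitz. Then $\ell+p\Psi$ sends Haar measure to Haar measure.
\end{lem}

\begin{proof}
Let $s$ be a linear right inverse of $\ell$, so that $\ell+p\Psi=\ell\circ(\mathrm{id}+p\,s\Psi)$. The map $\mathrm{id}+p\,s\Psi$ is an isometry. It therefore permutes the residue classes modulo each $p^j$, and preserves Haar measure. Finally, $\ell$ sends Haar measure to Haar measure.
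\end{proof}

We can now reduce the whole problem to the residue field.

\begin{prop}\label{prop_reduction}
Let $M$ be Haar random in $G(\Ol)$. With $\chi$ running over the nontrivial characters of $\Lambda(k)$,
$$
d_{TV}(\TR(M),\UTR)\le|k|^{d/2}\max_\chi\left|\E\,\chi(c(\oM))\right|+\Pr\left[\deg\min(\oM)\le D\right].
$$
\end{prop}

\begin{proof}
Fix $M_0$ with $\deg\min(\oM_0)>D$. For any matrix $Y$,
$$
\frac{\det(1-tM_0(1+Y))}{\det(1-tM_0)}=\det\Big(1-\sum_{i\ge1}t^iM_0^iY\Big)=1-\sum_{i\ge1}\tr(M_0^iY)\,t^i+\cdots,
$$
where the omitted terms have coefficients in $A$ and degree at least $2$ in the entries of $Y$. Take
$$
Y=e^{pX}-1=pX+p^2\sum_{j\ge2}\frac{p^{j-2}}{j!}X^j,
$$
and note that $p^{j-2}/j!\in\mathbb{Z}_p$ because $p$ is odd. For the factor $\Lambda_{d_1}$ do the same with $M_0^{-1}e^{-pX}$, which is conjugate to $(M_0e^{pX})^{-1}$. We find that the vector of coefficients of $c(M_0e^{pX})/c(M_0)$ is
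$$
p\big(\ell(X)+p\Psi(X)\big),\qquad \ell(X)=\left(-\mathrm{sgn}(i)\,\tr(M_0^iX)\right)_{i\in I}.
$$
Here $\Psi$ is given by convergent power series over $A$ in the entries of $X$, so it is $1$-Lipschitz. By Lemma \ref{lem_onto}, $\ell$ is onto. Lemma \ref{lem_hensel} and \eqref{eq_fibre} now show that, given $\oM=\oM_0$, the element $c(M)$ is Haar distributed on a coset of $N=\ker(\Lambda(A)\to\Lambda(k))$.

Let $h_0$ be Haar random in $N$ and independent of $M$. By what we have just proved,
$$
d_{TV}(c(M),c(M)h_0)\le\Pr[\deg\min(\oM)\le D].
$$
Let $h$ be Haar random in $\Lambda(A)$. The laws of $c(M)h_0$ and $h$ are both $N$-invariant, so their distance equals that of their images in $\Lambda(k)$. By Cauchy--Schwarz and Parseval,
$$
d_{TV}(c(M)h_0,h)\le\frac12\Big(\sum_{\chi\ne1}|\E\,\chi(c(\oM))|^2\Big)^{1/2}.
$$
Since $|\Lambda(k)|=|k|^d$, the proposition follows from Lemma \ref{lem_dwork}.
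\end{proof}

\begin{rem}
Pirani's separate result on a single trace \cite[Theorem 1.10]{Pir24} follows in the same way, and essentially as in his paper. For $G=GL_n$ and $j\ge1$ prime to $p$, we have $\tr((M_0e^{pX})^j)=\tr(M_0^j)+p\,(j\,\tr(M_0^jX)+p\Psi(X))$, and the linear part is onto for every $M_0$. So $\tr(M^j)$ is exactly as far from uniform as $\tr(\oM^j)$. The latter distance tends to zero when $\log j=o(n^2)$, by \cite[Theorem 1.1]{GK23}.
\end{rem}

\section{The degree of the minimal polynomial}\label{sec_min}

\begin{prop}\label{prop_min}
For $g$ uniform in $G(\F_q)$,
$$
\Pr[\deg\min(g)\le D]\le
\begin{cases}
(n+1)^3\,q^{\frac d2-\frac{n^2}{2d}},&G=GL_n,\ SL_n,\\[2pt]
4(n+1)^2\,|k|^{\frac d2-\frac{n^2}{8d}},&G=Sp_n,\ SO_n,\ U_n.
\end{cases}
$$
\end{prop}

\begin{proof}
Let $\nu(g)$ be the number of $g$-invariant subspaces of $k^n$. Suppose that $\deg\min(g)\le D$. Then each of the $|k|^{jn}$ $j$-tuples of vectors lies in an invariant subspace of dimension at most $jD$, and such a subspace contains at most $|k|^{j^2D}$ tuples. Taking for $j$ an integer nearest to $n/(2D)$, we get
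\begin{equation}\label{eq_many}
\nu(g)\ge|k|^{jn-j^2D}\ge|k|^{\frac{n^2}{4D}-\frac D4}.
\end{equation}
On the other hand, by Burnside's lemma, $\E\,\nu$ is the number of orbits of $G(\F_q)$ on subspaces, and $\E\,\nu^2$ is the number of orbits on ordered pairs of subspaces.

\case{$G=GL_n,SL_n$} The orbit of a pair $(V,V')$ is determined by $\dim V$, $\dim V'$ and $\dim(V\cap V')$. To see this, choose a basis adapted to the pair, and for $SL_n$ rescale one basis vector. So $\E\,\nu^2\le(n+1)^3$. Apply Markov's inequality to $\nu^2$, using \eqref{eq_many} with $D=d$.

\case{$G=Sp_n,SO_n,U_n$} By Witt's theorem \cite[Chapter 7]{Tay92}, every isometry between two subspaces extends to $k^n$. The isometry class of a subspace is determined by its dimension, the rank of the restricted form and, in the orthogonal case, a discriminant in $\F_q^\times/(\F_q^\times)^2$. So the full isometry group has at most $2(n+1)^2$ orbits. As $G(\F_q)$ has index at most $2$ in that group, $\E\,\nu\le4(n+1)^2$. Apply Markov's inequality to $\nu$, using \eqref{eq_many} with $D=2d$.
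\end{proof}

It remains to bound $\E\,\chi(c(g))$. From now on $g$ is uniform in $G(\F_q)$, and $\chi$ is a nontrivial character of $\Lambda(k)$.

\section{Traces and characteristic polynomial for $GL_n$ and $SL_n$}\label{sec_gl}

\begin{prop}\label{prop_gl}
For $G=GL_n$ or $SL_n$,
$$
|\E\,\chi(c(g))|\le(q-1)\,q^{-\frac{n^2}{2d}}\left(1+\frac1{q-1}\right)^n\binom{n+d-1}{n}.
$$
\end{prop}

\begin{proof}
Write $\chi=(\chi_1,\chi_2)$, and let $\omega$ be a character of $\F_q^\times$. For monic $f$ put
$$
\theta_\omega(f)=\omega(f(0))\,\chi_1\big(f(t)/f(0)\big)\,\chi_2(f^{\rev}),
$$
with $\theta_\omega(f)=0$ if $f(0)=0$. This is a nontrivial Hayes character of modulus $(d_2,x^{d_1+1})$, and
$$
\theta_\omega(\det(x-g))=\omega(\det(-g))\,\chi(c(g)).
$$
Let $E_\omega$ be the mean of this function over $GL_n(\F_q)$. The mean of $\chi(c(g))$ is $E_1$ over $GL_n(\F_q)$, and $\sum_\omega\omega(-1)^nE_\omega$ over $SL_n(\F_q)$.

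Apply Lemma \ref{lem_tori} to $GL_n$ and its diagonal torus. Here $W=S_n$ and $F(z)=z^q$. The group $T_w$ is a product over the cycles of $w$, and an $m$-cycle contributes the eigenvalues $y,y^q,\ldots,y^{q^{m-1}}$, with $y\in\F_{q^m}^\times$. Hence $E_\omega=Z_n(\xi)$, where by Theorem \ref{thm_weil}
$$
\xi_m=\frac1{q^m-1}\sum_{y\in\F_{q^m}}\theta_\omega(f_y)=-\frac{\gamma_1^m+\cdots+\gamma_d^m}{q^m-1},\qquad|\gamma_j|\le\sqrt q.
$$
Now use Lemma \ref{lem_cycle} with $Q=q$ and all $e_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gl}]
Insert Propositions \ref{prop_gl} and \ref{prop_min} into Proposition \ref{prop_reduction}, and use $(n+1)^3=O((1+\frac1{q-1})^n)$.
\end{proof}

\section{Traces and characteristic polynomial for $Sp_n$ and $SO_n$}\label{sec_sp}

\begin{prop}\label{prop_sp}
For $G=Sp_n$ or $SO_n$, with $r=\lfloor n/2\rfloor$,
$$
|\E\,\chi(c(g))|\le2\,q^{\frac d8-\frac{(n-1)^2}{8d}}\left(1+\frac1{q^2-1}\right)^r\binom{r+2d-1}{r}.
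$$
\end{prop}

\begin{proof}
An element $(z_1,\ldots,z_r)$ of a maximal torus has eigenvalues $z_i^{\pm1}$, and one more eigenvalue $1$ if $n$ is odd. The Weyl group consists of all signed permutations of the $z_i$, except that for $SO_{2r}$ the product of the signs must be $1$. On an $F$-stable maximal torus we have $F(z)=w_0(z^q)$ for some signed permutation $w_0$.

So in Lemma \ref{lem_tori}, $ww_0$ is a uniform signed permutation, conditioned in the case of $SO_{2r}$ on the product of its signs being a fixed $\epsilon_0=\pm1$. (The two values of $\epsilon_0$ correspond to the two types of quadratic form.) The group $T_w$ is a product over the cycles of $ww_0$. An $m$-cycle whose signs have product $\epsilon$ contributes the eigenvalues $z^{\pm q^j}$, $0\le j<m$, where $z$ is any of the $q^m-\epsilon$ solutions of $z^{q^m}=z^\epsilon$. Its factor in $\det(1-tg)$ is
$$
\prod_{j=0}^{m-1}\left(1-y^{q^j}t+t^2\right)=t^mf_y(t+1/t),\qquad y=z+1/z\in\F_{q^m}.
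$$

For monic $f$ put $\theta(f)=\chi(t^{\deg f}f(t+1/t))$. Then
$$
\theta(f)=\chi(1+t^2)^{\deg f}\cdot\chi\left(f^{\rev}\Big(\frac t{1+t^2}\Big)\right).
$$
The substitution $t\mapsto t/(1+t^2)$ is an automorphism of $\Lambda_d(\F_q)$, so the second factor is a nontrivial Hayes character of modulus $(d,1)$. The first factor only rotates the numbers $\gamma_j$ in Theorem \ref{thm_weil}. Let $\eta(f)$ be the quadratic character of $f(2)f(-2)\in\F_q$. This is a Dirichlet character modulo $x^2-4$. Theorem \ref{thm_weil} gives
$$
S_m:=\sum_{y\in\F_{q^m}}\theta(f_y)=-\sum_{j=1}^{d-1}\alpha_j^m,\qquad
S'_m:=\sum_{y\in\F_{q^m}}\theta(f_y)\eta(f_y)=-\sum_{j=1}^{d+1}\beta_j^m,
$$
with $|\alpha_j|,|\beta_j|\le\sqrt q$.

Since $f_y(2)f_y(-2)$ is the norm of $y^2-4$, the number $\eta(f_y)$ is the quadratic character of $y^2-4$ in $\F_{q^m}$. So exactly $1+\epsilon\eta(f_y)$ solutions of $z^{q^m}=z^\epsilon$ satisfy $z+1/z=y$. The mean contribution of an $m$-cycle of sign $\epsilon$ is therefore $(S_m+\epsilon S'_m)/(q^m-\epsilon)$. Put
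$$
\xi_m=\frac12\sum_{\epsilon=\pm1}\frac{S_m+\epsilon S'_m}{q^m-\epsilon}=\frac{q^mS_m+S'_m}{q^{2m}-1},\qquad
\xi'_m=\frac12\sum_{\epsilon=\pm1}\epsilon\,\frac{S_m+\epsilon S'_m}{q^m-\epsilon}=\frac{S_m+q^mS'_m}{q^{2m}-1}.
$$
In a uniform signed permutation the signs $\epsilon_C$ of the cycles are independent and uniform. Conditioning on their product amounts to inserting the density $1+\epsilon_0\prod_C\epsilon_C$. Hence
$$
\E\,\chi(c(g))=
\begin{cases}
Z_r(\xi),&G=Sp_{2r},\\
\chi(1-t)\,Z_r(\xi),&G=SO_{2r+1},\\
Z_r(\xi)+\epsilon_0Z_r(\xi'),&G=SO_{2r}.
\end{cases}
$$

Apply Lemma \ref{lem_cycle} with $Q=q^2$. For $\xi$ the $2d$ numbers $\gamma_j$ are the $q\alpha_j$, with $e_j=\frac14$, and the $\beta_j$, with $e_j=-\frac14$. Thus $\sum e_j^2=\frac d8$ and $\sum e_j=-\frac12$, and the power of $Q$ in the lemma equals $q^{\frac d8-\frac{(2r+1)^2}{8d}}$. For $\xi'$ the numbers are the $\alpha_j$ and the $q\beta_j$. Now $\sum e_j=\frac12$, and the power is $q^{\frac d8-\frac{(2r-1)^2}{8d}}$. Since $2r+1\ge n$, and $\xi'$ occurs only when $n=2r$, the proposition follows.
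\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sp}]
Insert Propositions \ref{prop_sp} and \ref{prop_min} into Proposition \ref{prop_reduction}, and use $(n+1)^2=O((1+\frac1{q^2-1})^r)$.
\end{proof}

\section{Traces and characteristic polynomial for $U_n$}\label{sec_u}

This case does not require Theorem \ref{thm_weil}.

\begin{prop}\label{prop_u}
For $G=U_n$,
$$
|\E\,\chi(c(g))|\le q^{\frac n2-\frac{n^2}{4d}}\binom{n+2d-1}{n}.
$$
\end{prop}

\begin{proof}
We have $U_n(\F_q)=GL_n(\overline{\F}_q)^F$, where $F$ raises the entries to the power $q$ and takes the inverse transpose. Here $W=S_n$, and $F$ acts on each entry of a diagonal matrix by $\Phi(z)=z^{-q}$. So an $m$-cycle contributes the eigenvalues $z,\Phi z,\ldots,\Phi^{m-1}z$, where $z\in\overline{\F}_q^{\,\times}$ is any of the $q^m-(-1)^m$ fixed points of $\Phi^m$. By Lemma \ref{lem_tori}, $\E\,\chi(c(g))=Z_n(\xi)$, where
$$
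\xi_m=\frac{S_m}{q^m-(-1)^m},\qquad S_m=\sum_{\Phi^mz=z}\chi\Big(\prod_{j=0}^{m-1}(1-\Phi^j(z)\,t)\Big).
$$

For a finite $\Phi$-stable multiset $E$ in $\overline{\F}_q^{\,\times}$ put $f_E=\prod_{z\in E}(1-zt)$. This lies in $\F_{q^2}[t]$, as $\Phi^2(z)=z^{q^2}$. Decomposing $E$ into $\Phi$-orbits $C$ gives
\begin{equation}\label{eq_L}
L(u):=\sum_E\chi(f_E)u^{|E|}=\prod_C\left(1-\chi(f_C)u^{|C|}\right)^{-1}=\exp\sum_{m\ge1}\frac{S_mu^m}{m}.
\end{equation}
Stability under $\Phi$ means that $\{z^q\}_{z\in E}=\{z^{-1}\}_{z\in E}$. So the $f_E$ of degree $m$ are exactly the polynomials $\sum_{i=0}^ma_it^i\in\F_{q^2}[t]$ with $a_0=1$ and
$$
a_{m-i}=a_ma_i^q\qquad(0\le i\le m).
$$
The equation for $i=m$ says that $a_m^{q+1}=1$, and given this, the equations for $i$ and $m-i$ are equivalent. The coefficients $a_i$ with $0<i<m/2$ can therefore be chosen freely, each choice having the same number of completions. For $m>2d$ the $f_E$ are thus equidistributed in $\Lambda_d(\F_{q^2})$, and the sum of $\chi(f_E)$ vanishes.

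It follows that $L(u)=\prod_{j=1}^{2d}(1-\gamma_ju)$ for some $\gamma_j\in\mathbb{C}$. As $|S_m|\le q^m+1$, \eqref{eq_L} shows that $L$ has no zero in $|u|<1/q$, so $|\gamma_j|\le q$. Finally $S_m=-\sum_j\gamma_j^m$, that is,
$$
\xi_m=-\frac{\sum_j(-\gamma_j)^m}{(-q)^m-1}.
$$
Apply Lemma \ref{lem_cycle} with $Q=-q$ and all $e_j=\frac12$. The exponent of $q$ is $\frac d4-\frac{(n-d)^2}{4d}=\frac n2-\frac{n^2}{4d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_u}]
Insert Propositions \ref{prop_u} and \ref{prop_min} into Proposition \ref{prop_reduction}, with $|k|=q^2$, and use $(n+1)^2=O(q^{n/2})$.
\end{proof}

\begin{rem}\label{rem_d1}
For $d=1$ the distance in Theorem \ref{thm_u} is nonzero for infinitely many $n$. Otherwise $Z(u)=\sum_nZ_n(\xi)u^n$ would be a polynomial for every nontrivial $\chi$. By \eqref{eq_product} we have $Z(-qu)=L(-u)Z(u)$, which would force $L=1$, and so $S_1=0$. The indicator function of $\{z:z^{q+1}=1\}$ would then be constant on $\F_{q^2}$, which it is not. So the correction at $d=1$ in Remark \ref{rem_compare} is needed.
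\end{rem}

\begin{thebibliography}{Car85}

\bibitem[Car85]{Car85} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[DM91]{DM91} F. Digne and J. Michel, \emph{Representations of finite groups of Lie type}, Cambridge University Press, 1991.

\bibitem[DS94]{DS94} P. Diaconis and M. Shahshahani, \emph{On the eigenvalues of random matrices}, J. Appl. Probab. 31A (1994), 49--62.

\bibitem[EH91]{EH91} G. W. Effinger and D. R. Hayes, \emph{Additive number theory of polynomials over a finite field}, Oxford University Press, 1991.

\bibitem[GK23]{GK23} O. Gorodetsky and V. Kovaleva, \emph{Equidistribution of high traces of random matrices over finite fields and cancellation in character sums of high conductor}, arXiv:2307.01344.

\bibitem[GR21]{GR21} O. Gorodetsky and B. Rodgers, \emph{Traces of powers of matrices over finite fields}, Trans. Amer. Math. Soc. 374 (2021); arXiv:1909.03666.

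\bibitem[Joh97]{Joh97} K. Johansson, \emph{On random matrices from the compact classical groups}, Ann. of Math. 145 (1997), 519--545.

\bibitem[Leh92]{Leh92} G. I. Lehrer, \emph{Rational tori, semisimple orbits and the topology of hyperplane complements}, Comment. Math. Helv. 67 (1992), 226--251.

\bibitem[Pir24]{Pir24} N. Pirani, \emph{Traces of powers of random matrices over local fields}, arXiv:2408.04061.

\bibitem[Tay92]{Tay92} D. E. Taylor, \emph{The geometry of the classical groups}, Heldermann, 1992.

\end{thebibliography}
\end{document}
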